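\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\oD}{\overline D}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Uniformity of points with prescribed denominator]{Uniformity of points with prescribed denominator on abelian varieties}
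\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational point of an abelian variety has a denominator ideal with respect to an ample divisor, measured on the N\'eron model. Assuming the Lang--Vojta conjecture, we prove that the number of points with any given denominator is bounded in terms of the dimension, the degree of the divisor and the degree of the number field. Nothing is assumed about the reduction. Assuming Campana's extension of the conjecture, we prove that the number of $S$-integral points is $O_\epsilon(\exp(\epsilon\,\#S))$ for every $\epsilon>0$, with the same uniformity.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

\subsection{The Lang--Vojta conjecture}
Let $Y$ be a smooth projective variety of positive dimension over a number field $K$, and let $\Delta$ be a normal crossings divisor such that $K_Y+\Delta$ is big. The conjecture of Lang and Vojta predicts that, for every finite set $S$ of primes of $K$, the $\cO_{K,S}$-points on a model of $Y\smallsetminus\Delta$ are not Zariski dense. The case $\Delta=0$ is Lang's conjecture on rational points.

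\subsection{Known uniformity results}
Caporaso, Harris and Mazur \cite{CHM} deduced from Lang's conjecture a uniform bound for rational points on curves of given genus $\geq2$; see \cite{AV,A2} for higher dimension. For integral points, a basic finiteness statement is Faltings's theorem \cite{F} on the complement of an ample divisor in an abelian variety. Here a uniform bound cannot hold for all models, since any finite set of points becomes integral after a change of model.

Abramovich \cite{A1} therefore considered \emph{stably integral} points, those which are integral after stable reduction, and bounded their number on elliptic curves under the Lang--Vojta conjecture. Pacelli \cite{P} made the bound uniform over number fields of bounded degree. Abramovich and Matsuki \cite{AM} obtained a bound $N(K,S)$ for principally polarized abelian surfaces, and predicted one for each dimension and polarization degree. Ascher, DeVleming and Turchet \cite{ADT} treated pointed curves and a class of surfaces.

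All these bounds concern integral points on stable models, and depend on the set $S$ in an unspecified way. We remove the first restriction under the same conjecture, and the second under a stronger one.

\subsection{Denominators}
By a \emph{pair} $(A,D)$ we mean an abelian variety of dimension $g\geq1$ with an ample effective divisor, possibly nonreduced. Its \emph{degree} is $D^g/g!$. For a pair over $K$, let $\cN$ be the N\'eron model of $A$ over $\cO_{K,S}$, and let $\oD$ be the schematic closure of $D$ in $\cN$. A point $P\in(A\smallsetminus D)(K)$ is a section of $\cN$. Its \emph{denominator} $\fd_S(P)\subset\cO_{K,S}$ is the ideal of $P^*\oD$. We write $\tau(\fa)$ for the number of ideals dividing an ideal $\fa$.

\begin{maintheorem}
Assume the Lang--Vojta conjecture. Fix $g,d,e\geq1$, a finite set $S_0$ of rational primes, and $\epsilon>0$. There are numbers $N=N(g,d,e,S_0)$ and $N_\epsilon=N_\epsilon(g,d,e,S_0)$ with the following property. Let $[K:\QQ]\leq e$, let $S$ be a set of primes of $K$ lying over $S_0$, and let $(A,D)$ be a pair over $K$ of dimension $g$ and degree $d$. Then for every nonzero ideal $\fa\subset\cO_{K,S}$,
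\begin{enumerate}
\item $\#\{P\in(A\smallsetminus D)(K):\ \fd_S(P)=\fa\}\leq N$;
\item $\#\{P\in(A\smallsetminus D)(K):\ \fd_S(P)\mid\fa\}\leq N_\epsilon\,\tau(\fa)^\epsilon$.
\end{enumerate}
\end{maintheorem}

A stably $S$-integral point has denominator $(1)$. Indeed, over a field of stable reduction, $\cN$ maps to the stable model \cite[Proposition 2.4.1]{AM}, and $\oD$ maps into its divisor. So the theorem of \cite{AM} is contained in the case $g=2$, $d=1$, $\fa=(1)$.

The independence of $\fa$ lets us treat arbitrary models, and limits the number of integral points that a change of coordinates can create.

\begin{corollary}\label{cor:W}
Assume the Lang--Vojta conjecture, and let $K,S$ be as above. Consider any Weierstrass equation of an elliptic curve with coefficients in $\cO_{K,S}$, and write its discriminant ideal as $\mathfrak u^{12}$ times the minimal one. Then it has at most $N_\epsilon(1,1,e,S_0)\,\tau(\mathfrak u)^\epsilon$ solutions in $\cO_{K,S}$.
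\end{corollary}

\subsection{The dependence on $S$}
We use Campana's conjecture in the form given by Abramovich and V\'arilly-Alvarado \cite[Conjecture 1.2]{AVA}. Let $(Y,\Delta=\sum F)$ have a smooth proper normal crossings model over $\cO_{K,S}$, and let $0\leq\epsilon_F\leq1$. Write $n_{\mathfrak p}(F,y)$ for the intersection multiplicity of a point $y$ with $F$ at $\mathfrak p$.

\begin{quote}
{\bf Campana's conjecture.} \emph{If $K_Y+\sum(1-\epsilon_F)F$ is big, then the points $y\in Y(K)$ which satisfy $\sum\epsilon_Fn_{\mathfrak p}(F,y)\geq1$ at every $\mathfrak p\notin S$ where they meet $\Delta$ are not Zariski dense.}
\end{quote}

Taking all $\epsilon_F=0$ gives the Lang--Vojta conjecture. The general case follows from Vojta's height conjecture with truncated counting function \cite[\S3]{AVA}.

\begin{theorem}\label{th:S}
Assume Campana's conjecture. For $g,d,e\geq1$ and $\epsilon>0$ there is a number $C=C(g,d,e,\epsilon)$ such that
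$$\#\{P\in(A\smallsetminus D)(K):\ \fd_S(P)=\fa\}\leq C\exp(\epsilon\,\#S)$$
for every $K$ of degree $\leq e$, every finite set $S$ of primes of $K$, every pair over $K$ of dimension $g$ and degree $d$, and every ideal $\fa\subset\cO_{K,S}$.
\end{theorem}

For comparison, Lang conjectured a bound $c(K)^{1+\#S+r}$ for the $S$-integral points on a quasi-minimal equation of an elliptic curve of rank $r$. Hindry and Silverman \cite{HS} derived it from Szpiro's conjecture; see \cite{Am} for recent unconditional work. The bound above holds in every dimension, involves no rank, and is subexponential in $\#S$. A proof of Vojta's conjecture has recently been announced (see \cite[\S1.4]{T}); we make no use of this.

\subsection{Method and plan}
We keep two ideas from earlier work. One is the correlation method of \cite{CHM}, with its use of forms vanishing along fixed loci. The other is the treatment of subvarieties in \cite{AM} by Ueno's theorem and the N\'eron mapping property. We also use the translation of divisibility into integrality on a blow-up, due to Corvaja and Zannier \cite{CZ} (compare \cite{Si2}), and we bound poles of pluricanonical forms by integrability, as in \cite{Sa}.

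In place of the moduli of stable pairs we use the higher logarithmic derivatives of theta functions, studied in Section \ref{sec:theta}. They are small on average over $\CC$, which produces pluricanonical forms in Section \ref{sec:forms}. They are integral on N\'eron models, which lets us compare points with equal denominators in Section \ref{sec:neron}. Sections \ref{sec:main} and \ref{sec:S} contain the proofs of the two theorems.

\subsection{Conventions}
A \emph{family of pairs} $(A\to B,D)$ is an abelian scheme with a relatively ample relative effective Cartier divisor. Its $n$-th fibered power is $A^n_B$. An isomorphism of pairs is an isomorphism of varieties matching the divisors; it \emph{need not preserve the origin}. It is a group isomorphism followed by a translation, so it identifies the Lie algebras, viewed as spaces of invariant vector fields. A pair has finitely many automorphisms. A family has \emph{maximal variation} if each isomorphism class occurs only finitely often among its complex fibers.

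\section{Logarithmic derivatives of theta functions}\label{sec:theta}

\subsection{Construction}
Let $(A\to B,D)$ be a family of pairs over a smooth variety in characteristic $0$. For $I\subset\{1,2,3\}$ put $\sgn I=(-1)^{3-\#I}$, and define $s_I:A^4_B\to A$ by
$$s_I(x,a_1,a_2,a_3)=x+\sum_{i\in I}a_i.$$
By the theorem of the cube there is a rational function $\Phi$ with
$$\dv\Phi=\sum_I(\sgn I)\,s_I^*D.$$
This divisor restricts to zero on each subvariety $a_i=0$. Hence $\Phi$ restricts there to a unit of $B$, the same for all three. We normalize this unit to be $1$. Then $\Phi$ is unique, and is compatible with base change and with isomorphisms of pairs.

For sections $v_i$ of $\Lie(A/B)$, set
$$c_3(v_1,v_2,v_3)=v_1v_2v_3\Phi\big|_{a_1=a_2=a_3=0},$$
where $v_i$ acts on the variable $a_i$. For $k>3$ set
$$c_k(v_1,\dots,v_k)=v_k\,c_{k-1}(v_1,\dots,v_{k-1}).$$
These are regular functions on $A\smallsetminus D$. We write $c_k(x)$ for the resulting multilinear form at a point $x$, and $c_k(x)[v]$ for its value on $(v,\dots,v)$.

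Since $\Phi=1$ on each $a_i=0$, we may replace $\Phi$ by $\log\Phi$ in the definition. If $\phi$ is a local equation of $D$, then $\Phi$ is a unit times $\prod(\phi\circ s_I)^{\sgn I}$ near $a_1=a_2=a_3=0$. Thus, locally on $A$,
\begin{equation}\label{eq:local}
c_k(v_1,\dots,v_k)=v_1\cdots v_k\log\phi+(\text{a regular function}).
\end{equation}

\subsection{Behavior along the divisor}

\begin{lemma}\label{lem:proper}
Suppose the family is defined over $\QQ$ and a basis of $\Lie(A/B)$ is given. For large $k_0$, the projection to $B$ and the coefficients of $c_3,\dots,c_{k_0}$ define a proper morphism $A\smallsetminus D\to B\times\mathbb A^M$.
\end{lemma}

{\bf Proof.} We may check this over $\CC$, in the classical topology. Let $r_0$ bound the multiplicities of all points on the divisors $D_b$, and let $k_0\geq3r_0$. As $A\to B$ is proper, it suffices to rule out a sequence $x_\nu\notin D$ which converges to a point $x\in D$, and along which $c_3,\dots,c_{k_0}$ are bounded.

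Let $\phi$ be an equation of $D$ at $x$. Choose a constant linear combination $v$ of the basis such that $\phi(x+\exp tv)$ vanishes at $t=0$ to some order $r\leq r_0$. By Weierstrass preparation, on a small disc
$$\phi(x_\nu+\exp tv)=h_\nu(t)\prod_{j=1}^r(t-t_{j\nu}),$$
where $h_\nu$ converges to a nowhere vanishing function and $0\neq t_{j\nu}\to0$. By \eqref{eq:local}, the sums $\sum_jt_{j\nu}^{-k}$ are bounded for $k=3,6,\dots,3r$. By Newton's identities the numbers $t_{j\nu}^{-3}$ are then bounded, which is absurd. \qed

\subsection{A single complex pair}
Let $A=V/\Lambda$, with Haar probability measure $\mu$. Let $H$ be the positive Hermitian form of $D$. Let $\theta$ be a normalized theta function with divisor $D$, so that
$$\ell(z)=\log|\theta(z)|-\tfrac\pi2H(z,z)$$
is periodic. Its factors of automorphy are exponentials of affine functions. Therefore $\prod(\theta\circ s_I)^{\sgn I}$ is periodic in all four variables, and equals $\Phi$. It follows that
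$$c_k(v_1,\dots,v_k)=v_1\cdots v_k\log\theta\qquad(k\geq3).$$
In particular the forms $c_k(x)$ are symmetric.

\begin{lemma}\label{lem:mean}
The integral $\int_A\|c_k\|_H^{1/k}\,d\mu$ is bounded in terms of $g$ and $k$ alone.
\end{lemma}

{\bf Proof.} In an orthonormal basis, the norm of a homogeneous polynomial of degree $k$ is bounded by a constant times the largest of its absolute values at finitely many fixed unit vectors. So it suffices to treat $c_k(x)[v]$ with $H(v,v)=1$.

For $x\notin D$ let $t_j(x)$ be the zeros of $t\mapsto\theta(x+tv)$, an entire function of order $\leq2$. Hadamard's factorization gives $c_k(x)[v]=-(k-1)!\sum_jt_j(x)^{-k}$. Separating the zeros inside and outside the unit disc, we get
$$|c_k(x)[v]|^{1/k}\leq k\Big(1+\sum_j\min\big(|t_j(x)|^{-1},|t_j(x)|^{-3}\big)\Big).$$
For a test function $\chi$ on $\CC$, the Poincar\'e--Lelong formula reads
$$\sum_j\chi(t_j(x))-\int_\CC\chi=\frac1{2\pi}\int_\CC\ell(x+tv)\,\nabla^2\chi(t),$$
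the integrals being taken with respect to area. The mean of the right side over $x$ is zero, since $\ell$ is integrable and $\mu$ is translation invariant. Hence $\int_A\sum_j\chi(t_j(x))\,d\mu=\int_\CC\chi$. This equality of measures extends to all nonnegative Borel functions $\chi$. It follows that $\int_A|c_k(x)[v]|^{1/k}d\mu\leq k(1+4\pi)$. \qed

\medskip
The first part of the next lemma is in essence a theorem of Ax \cite{Ax}.

\begin{lemma}\label{lem:rigid}
Let $x\in A\smallsetminus D$.
\begin{enumerate}
\item The polynomials $v\mapsto c_k(x)[v]$, $k\geq3$, have no common zero $v\neq0$.
\item Up to isomorphism, only countably many triples $(A',D',x')$ admit a linear isomorphism $h:\Lie A'\to V$ with $c_k(x')=c_k(x)\circ h$ for all $k\geq3$.
\end{enumerate}
\end{lemma}

{\bf Proof.} (1) Let $v\neq0$ be a common zero, and let $A_1$ be the Zariski closure of the image of $\CC v$ in $A$. The function $y\mapsto c_3(y)[v]$ vanishes on $x+\CC v$ near $x$, hence on $(x+A_1)\smallsetminus D$. For $y$ in this set, $\theta(y+tv)$ therefore has no zeros. Thus $D\cap(x+A_1)$ is stable under $\CC v$, hence under $A_1$. It does not contain $x$, so it is empty. This contradicts the ampleness of $D$.

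(2) Write $A'=V'/\Lambda'$, with theta function $\theta'$. The functions $\theta'(x'+z)$ and $\theta(x+hz)$ differ by the exponential of a quadratic polynomial. So $h(\Lambda')$ lies in the group of translations preserving the divisor of $z\mapsto\theta(x+z)$. This group is countable, since $D$ has finite stabilizer. Hence there are countably many possible lattices $h(\Lambda')$, and this lattice determines the triple. \qed

\section{Pluricanonical forms on fibered powers}\label{sec:forms}

\subsection{Relative forms}
An $m$-canonical form $\xi$ on a complex manifold defines a measure $|\xi|^{2/m}$, which does not change when $\xi$ is replaced by a power. For a finite tuple of functions $w=(w_a)$ we put $\langle w\rangle=\max(1,\max_a|w_a|)$.

\begin{proposition}\label{prop:relative}
Let $(X\to B,E)$ be a family of pairs of maximal variation over a smooth connected affine complex variety, with $\Lie(X/B)$ free. Let $w$ be a finite tuple of regular functions on a dense open set $U\subset X\smallsetminus E$. Then there are $m\geq1$, $\eta>0$ and a nonzero $\xi\in H^0(X\smallsetminus E,\omega_{X/B}^{m})$ such that
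$$\sup_{b\in B}\int_{U_b}|\xi|^{2/m}\langle w\rangle^\eta<\infty.$$
\end{proposition}

{\bf Proof.} For a section $\xi$ of $\omega_{X/B}^m$, define a function $\|\xi\|$ by requiring $|\xi|^{2/m}=\|\xi\|^{2/m}\mu$ on each fiber. This norm is multiplicative.

\emph{Step 1: forms which separate points.} Using a basis of the Lie algebra, regard $c(x)=(c_k(x))_{k\geq3}$ as a sequence of symmetric forms on $\CC^g$. An \emph{invariant of weight $l$} is a polynomial $J$ in finitely many of the coefficients such that $J(c\circ h)=(\det h)^lJ(c)$ for $h\in GL_g$. These span the ring of $SL_g$-invariants. We claim that the fibers of the collection of all functions
$$f_J(x,s)=s^lJ(c(x))\quad\text{on }(X\smallsetminus E)\times\CC^*$$
are countable.

Fix $x$. By Lemma \ref{lem:rigid}(1) and noetherianity, for large $k_0$ there is $\delta>0$ with $\max_{k\leq k_0}|c_k(x)[v]|^{1/k}\geq\delta|v|$ for all $v$. Thus the orbit map $h\mapsto(c_k(x)\circ h)_{k\leq k_0}$ is proper on $SL_g$, and the orbit is closed and nonzero. Recall that invariants separate closed orbits.

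Now let $(x',s')$ lie in the fiber of $(x,s)$. Absorbing $g$-th roots of $s$ and $s'$ as scalar matrices, we find for every large $k_0$ an $h\in GL_g$ with $c_k(x')=c_k(x)\circ h$ for $k\leq k_0$. These $h$ form a decreasing sequence of nonempty Zariski closed sets, so one $h$ works for all $k$. By Lemma \ref{lem:rigid}(2), maximal variation and finiteness of automorphisms, there are countably many possible $x'$. For each of them, some invariant of positive weight is nonzero, which leaves finitely many $s'$. This proves the claim.

By noetherianity, finitely many nonconstant $f_J$ already have the same fibers, and so define a quasi-finite morphism. After taking powers, they come from invariants $J_0,\dots,J_q$ of one weight $l>0$. They generate a field of transcendence degree $\dim X+1$, so $\CC(X)$ is algebraic over the field generated by their ratios. Put
$$\xi_i=J_i(c(x))\,(dz_1\wedge\dots\wedge dz_g)^{l}\in H^0(X\smallsetminus E,\omega_{X/B}^l),$$
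where the $dz_j$ are dual to the chosen basis. This expression is independent of the basis. Evaluating it on each fiber in an $H$-orthonormal basis, in which the period lattice has covolume equal to the degree of the pair, we get
$$\|\xi_i\|\ll\rho^{gl},\qquad\rho=\max\Big(1,\max_{3\leq k\leq k_1}\|c_k\|_H^{1/k}\Big).$$
Here $k_1$ is fixed, and implied constants are uniform on $X\smallsetminus E$.

\emph{Step 2: absorbing $w$.} Each $w_a$ satisfies an equation
$$\sum_jQ_{aj}(\xi_0,\dots,\xi_q)\,w_a^j=0,$$
where the $Q_{aj}$ are homogeneous of one degree $r_a$, and the leading coefficient $\zeta_a$ is a nonzero section. The elementary bound for the roots of a polynomial gives $\|\zeta_a\|\max(1,|w_a|)\ll\rho^{glr_a}$. So the nonzero section $\xi'=\xi_0\prod_a\zeta_a$, of weight $m'$ say, satisfies
$$\|\xi'\|\,\langle w\rangle\ll\rho^{gm'}\quad\text{on }U.$$

\emph{Step 3: lowering the exponent.} Some positive power of $\omega_{X/B}$ has a nonzero section $\kappa$ with $\|\kappa\|$ bounded. Indeed, over a connected finite \'etale Galois cover of $B$, the scheme $X$ is isogenous to a principally polarized one. A Siegel cusp form is an algebraic section of a power of the Hodge line bundle with bounded Petersson norm, and one can be chosen not to vanish at a given point of $\mathcal A_g$, by projectivity of the Satake compactification \cite[V.1--2]{FC}. The Petersson norm is our norm up to a constant. Pull back such a form and multiply its Galois conjugates.

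Taking a power, we may assume that $\kappa$ has weight at least $2gm'$. Let $\xi=\xi'\kappa$, let $m$ be its weight, and let $\eta=2/m$. Then $\|\xi\|^{2/m}\langle w\rangle^\eta\ll\rho$, and Lemma \ref{lem:mean} finishes the proof. \qed

\subsection{Quotients of fibered powers}\label{ss:setting}
We fix the following data. Let $B$ be a smooth affine integral scheme over $\QQ$, and let $(X\to B,E)$ be a family of pairs of maximal variation. Let a finite group $G$ act compatibly on $B$ and $X$, preserving $E$, and faithfully on $X$.

After shrinking $B$ equivariantly, the Jacobian criterion allows us to assume that a neighborhood of the zero section has the form
\begin{equation}\label{eq:chart}
\Spec\cO(B)[z_1,\dots,z_g,y_1,\dots,y_r]\big/\big(y_j-h_j(z,y)\big)_{j\leq r},\qquad h_j\in(z,y)^2,
\end{equation}
with the zero section at the origin. The vectors $v_i=\partial/\partial z_i$ at the origin form a basis of $\Lie(X/B)$.

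The scheme $X^\circ=X\smallsetminus E$ is affine. Choose a dense $G$-stable affine open set $U\subset X^\circ$ on which $G$ acts freely. Choose finite tuples $u_0\subset u\subset w$ generating the $\QQ$-algebras
$$\cO(B)^G\subset\cO(X^\circ)^G\subset\cO(U)^G.$$
For a point $x$ over a valued field, put
$$\alpha(x)=\max\big(0,\max_a-\ord u_a(x)\big),\qquad\beta(x)=\max\big(0,\max_a-\ord w_a(x)\big).$$
The first is defined on $X^\circ$ and the second on $U$, where $\alpha\leq\beta$.

Let $W_n=U^n_B/G$, a smooth variety. We assume it to be geometrically integral, as it will be in the application. Write $x_1,\dots,x_n$ for the coordinates on $U_B^n$. The functions $u_a(x_i)$ and $w_a(x_j)$ descend to $W_n$. So a prime divisor $F$ on a smooth projective model of $(W_n)_\CC$ determines integers $\alpha_i(F)$ and $\beta_j(F)$. A point of $W_n(\QQ)$ and a prime $p$ likewise determine integers $\alpha_i$ and $\beta_j$.

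\begin{proposition}\label{prop:forms}
For large $n$ there are $m\geq1$ and finitely many rational $m$-canonical forms on $(W_n)_\CC$ whose ratios define a generically finite map, and such that each of these forms $\sigma$ satisfies, for every $F$ as above:
\begin{enumerate}
\item $\ord_F\sigma>m\big(-1+\frac1n\sum_j\beta_j(F)\big)$;
\item $\ord_F\sigma\geq0$ if $\alpha_i(F)=0$ for all $i$.
\end{enumerate}
\end{proposition}

{\bf Proof.} Apply Proposition \ref{prop:relative} on each component of $B_\CC$, and take powers to equalize the weights. Replace the resulting $\xi$ by the product of its $G$-translates. By H\"older's inequality, the fiber integrals remain bounded. After taking a further power, we may choose a nonzero $G$-invariant $\gamma\in H^0(B,\omega_B^m)$ of the same weight $m$, and assume $2/m\leq\eta/4$.

The map defined by $u_0$ is finite. So on a normal crossings compactification of $B$ where $(1:u_0)$ is a morphism, the inverse image of the hyperplane at infinity is the whole boundary. Hence $\int_B|\gamma|^{2/m}\langle u_0\rangle^{-M}<\infty$ for large $M$.

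Consider the regular invariant form $\sigma_0=\gamma\,\xi(x_1)\cdots\xi(x_n)$ on $(X^\circ)^n_B$. Since $\langle u_0\rangle\leq\langle w\rangle$, Fubini's theorem gives, for large $n$,
$$\int|\sigma_0|^{2/m}\prod_j\langle w(x_j)\rangle^{\eta/2}\leq\int_B|\gamma|^{2/m}\langle u_0\rangle^{-n\eta/2}\Big(\int_{U_b}|\xi|^{2/m}\langle w\rangle^\eta\Big)^n<\infty.$$
Our forms are $\sigma_0$ and the $u_a(x_i)\sigma_0$. Their ratios define a generically finite map. If moreover $2/n\leq\eta/4$, each of them satisfies
$$\int_{W_n(\CC)}|\sigma|^{2/m}\prod_j\langle w(x_j)\rangle^{2/n}<\infty.$$
Near a general point of $F=\{t=0\}$, the integrand is comparable to a volume form times $|t|$ to the power $\frac2m\ord_F\sigma-\frac2n\sum_j\beta_j(F)$. This exponent must exceed $-2$, which is (1).

In (2) we may assume, by (1), that $\beta_j(F)=0$ for some $j$. Let $O\subset(X^\circ)^n_B$ be the affine open set where $x_j\in U$. Its coordinate ring is integral over the algebra generated by the $u_a(x_i)$ and the $w_a(x_j)$, and all of these are regular along $F$. So the birational map to $O/G$ is defined at the generic point of $F$. As $G$ acts freely on the smooth variety $O$, the quotient is smooth and $\sigma$ is regular on it. This proves (2). \qed

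\subsection{Non-density}

\begin{proposition}\label{prop:nondense}
Let $n$ be as in Proposition \ref{prop:forms}, and let $S_0$ be a finite set of primes.
\begin{enumerate}
\item Assume the Lang--Vojta conjecture, and let $C\geq1$ be an integer. The points of $W_n(\QQ)$ which satisfy $\alpha_i\leq C\beta_j$ for all $i,j$ at every $p\notin S_0$ are not dense.
\item Assume Campana's conjecture. The points of $W_n(\QQ)$ for which, at every $p\notin S_0$, either all $\alpha_i$ vanish or all $\beta_j$ are positive, are not dense.
\end{enumerate}
\end{proposition}

{\bf Proof.} (1) Consider the morphisms from $W_n$ to projective space
$$\varphi_{ij}=\big(1:(w_a(x_j)^C)_a:(u_a(x_i))_a\big).$$
Let $\Pi$ be the linear subspace where the coordinates in the first two blocks vanish. A point over a valued field satisfies $\alpha_i\leq C\beta_j$ exactly when the reduction of its image under $\varphi_{ij}$ is not in $\Pi$.

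Choose a smooth projective compactification $Y$ of $W_n$ to which all $\varphi_{ij}$ extend, and on which $\Delta=\bigcup\varphi_{ij}^{-1}\Pi$ is a normal crossings divisor. Spread out $Y$ and the $\varphi_{ij}$, enlarging $S_0$. Our points are then integral on a model of $Y\smallsetminus\Delta$.

It remains to see that $K_Y+\Delta$ is big. The forms of Proposition \ref{prop:forms} have poles of order $<m$ along $\Delta$. If $F\not\subset\Delta$, then $\alpha_i(F)\leq C\beta_j(F)$ for all $i,j$. So either all $\alpha_i(F)$ vanish or all $\beta_j(F)\geq1$, and in both cases the forms are regular along $F$. They are therefore sections of $m(K_Y+\Delta)$ defining a generically finite map.

(2) Now choose $Y$ so that $\Delta=Y\smallsetminus W_n$ is a simple normal crossings divisor, and all the maps $(1:u(x_i))$ and $(1:w(x_j))$ are morphisms. For a component $F$ of $\Delta$, put $\epsilon_F=1$ if all $\alpha_i(F)$ vanish, and
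$$\epsilon_F=\min\Big(1,\frac1n\sum_j\beta_j(F)\Big)$$
otherwise. By Proposition \ref{prop:forms}, the divisor $K_Y+\sum(1-\epsilon_F)F$ is big.

Spread out, enlarging $S_0$. For $y\in W_n(\QQ)$ and $p\notin S_0$ we then have
$$\alpha_i=\sum_F\alpha_i(F)\,n_p(F,y),\qquad\beta_j=\sum_F\beta_j(F)\,n_p(F,y).$$
Suppose one of our points meets $\Delta$ at $p$. If it meets a component with $\epsilon_F=1$, the inequality in Campana's conjecture holds. Otherwise some $\alpha_i$ is positive, so all $\beta_j$ are, and $\sum\epsilon_Fn_p(F,y)=\frac1n\sum\beta_j\geq1$. Thus the conjecture applies. \qed

\section{Denominators on the N\'eron model}\label{sec:neron}

\subsection{The cube on the N\'eron model}
Let $K_p$ be the maximal unramified extension of $\QQ_p$ and $R$ its valuation ring. On extensions of $K_p$ we normalize $\ord p=1$. N\'eron models and closures of divisors commute with base change from $\ZZ$ to $R$ \cite[7.2]{BLR}.

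For a pair $(A,D)$ over $K_p$, let $\cN$ be the N\'eron model and $\cN^0$ its identity component. Write $i(P,D)$ for the length of $P^*\oD$. We call $P$ \emph{integral} with respect to $D$ if $i(P,D)=0$.

\begin{lemma}\label{lem:cube}
On $\cN\times\cN^0\times\cN\times\cN$ we have $\dv\Phi=\sum(\sgn I)\,s_I^*\oD$. Consequently, if $i(P,D)=0$, then every $c_k(P)$ takes values in $R$ on $\Lie\cN$.
\end{lemma}

{\bf Proof.} The two sides differ by a combination of components of the smooth special fiber. As $\oD$ contains no component of the special fiber of $\cN$, each of these has a closed point with $a_1=0$ lying on no $s_I^*\oD$. Lift it to an $R$-point with $a_1=0$. The valuation of $\Phi$ there is the multiplicity of the component, and $\Phi=1$ there. This proves the equality.

It follows that $\Phi$ is regular along $(\cN\smallsetminus\oD)\times\{0\}^3$. Elements of $\Lie\cN$ are derivations of $\cO_\cN$, whence the last assertion. \qed

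\subsection{Balanced sets}
When we restrict to an abelian subvariety, $\oD$ may acquire vertical components, and equality of denominators may be lost. We therefore work with a weaker property.

\begin{definition}
Let $(A,D)$ be a pair over $\QQ$. A finite set $\Sigma\subset(A\smallsetminus D)(\QQ)$ is \emph{balanced at $p$} if there is a rational function $f\neq0$ on $A_{K_p}$ such that $D'=2D+\dv f$ is effective, every $P\in\Sigma$ is integral with respect to $D'$, and $\ord f(P)$ is the same for all $P\in\Sigma$.
\end{definition}

\begin{lemma}\label{lem:balanced}
\begin{enumerate}
\item If $i(P,D)$ is constant on $\Sigma$, then $\Sigma$ is balanced at $p$.
\item The converse holds if $A$ has good reduction at $p$.
\item Let $Y\not\subset D$ be a translate of a nonzero abelian subvariety by a rational point. If $\Sigma$ is balanced at $p$, then so is $\Sigma\cap Y$ for the pair $(Y,D|_Y)$.
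\end{enumerate}
\end{lemma}

{\bf Proof.} (1) Lifting a general point of the special fiber, choose $a\in\cN^0(R)$ such that $i(P\pm a,D)=0$ for all $P\in\Sigma$. Fix $Q\in\Sigma$ and put
$$f(x)=\Phi(Q,a,-a,x-Q)^{-1}.$$
Then $D'$ is the sum of the translates of $D$ by $a$ and $-a$, and $\Sigma$ is integral with respect to it. By Lemma \ref{lem:cube}, $\ord f(P)=2i(Q,D)-2i(P,D)=0$.

(2) Here the special fiber is irreducible, so $\ord f(P)=i(P,D')-2i(P,D)+\text{const}$.

(3) We may assume $\Sigma\cap Y\neq\emptyset$, and use $f|_Y$. The inclusion of $Y$ extends to a morphism of N\'eron models, which maps the closure of $D'|_Y$ into the closure of $D'$. So integrality is preserved. \qed

\subsection{Comparing the points of a balanced set}
We return to the data of \ref{ss:setting}.

\begin{proposition}\label{prop:estimate}
There is an integer $C\geq1$ such that the following holds for all but finitely many $p$. Let $(A,D)$ be a pair over $\QQ$, and let $\Sigma$ be balanced at $p$. Let $L/K_p$ be a finite tame extension, $b\in B(L)$, and $\psi:(A,D)_L\to(X_b,E_b)$ an isomorphism. Put $\iota=0$ if $L=K_p$, and $\iota=1$ otherwise. Then
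$$\alpha(\psi P)\leq C\big(\alpha(\psi Q)+\iota\big)\qquad\text{for all }P,Q\in\Sigma.$$
\end{proposition}

{\bf Proof.} We use twice the following consequence of a monic equation. If a regular function $h$ is integral over $\QQ[f_1,\dots,f_r]$, then for all but finitely many $p$, and at all $\overline\QQ_p$-points,
\begin{equation}\label{eq:integral}
-\ord h\leq\text{const}\cdot\max(0,-\ord f_1,\dots,-\ord f_r),
\end{equation}
with a constant independent of $p$ and of the point.

\emph{Step 1: the Lie algebra.} Let $R_L$ be the valuation ring of $L$. Let $\mathfrak n$ be the Lie algebra of the N\'eron model of $A_L$ over $R_L$. By means of $\psi$ it is also that of the N\'eron model of $X_b$.

Choose $t\in R_L$ of least valuation such that the polynomials $t\,h_j$ of \eqref{eq:chart}, specialized at $b$, have integral coefficients. As $\cO(B)$ is integral over $\QQ[u_0]$, \eqref{eq:integral} gives $\ord t\ll\alpha(\psi Q)$. The equations $y_j=t^{-1}h_j(tz,ty)$ define an $R_L$-scheme which is smooth along the origin. Its generic fiber is open in $X_b$ via $(z,y)\mapsto(tz,ty)$. By the N\'eron property, its smooth locus maps to the N\'eron model of $X_b$. Taking the differential at the origin gives $t\,v_i\in\mathfrak n$.

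By Edixhoven's theorem \cite[Theorem 4.2]{E}, the model $\cN$ over $R$ is the fixed scheme of $\Gal(L/K_p)$ in the Weil restriction of the N\'eron model over $R_L$. Thus $\Lie\cN$ is the module of invariants in $\mathfrak n$. Write $L=K_p(\pi)$ with $\pi^q=p$. The module $\mathfrak n$ is a sum of eigenspaces for the cyclic Galois group, and each eigenvector becomes invariant when multiplied by some $\pi^j$ with $0\leq j<q$. Therefore
\begin{equation}\label{eq:lie}
p^\iota t\,v_i\in R_L\otimes_R\Lie\cN.
\end{equation}

\emph{Step 2: a universal relation.} Let $\PP\to B$ be the bundle of lines in the direct image of $\cO_X(2E)$. A point $[f]\in\PP$ determines a divisor $E'=2E+\dv f$ on a fiber of $X$. Put
$$Z=\{(x,[f],x')\in X\times_B\PP\times_BX^\circ:\ x\notin E'\}.$$
Let $c'_k$ be the forms of Section \ref{sec:theta} for the divisor $E'$. Apply Lemma \ref{lem:proper} over the base $\PP\times_BX^\circ$, and note that $u(x')$ defines a proper map from this base to an affine space. We find that the functions $u_a(x')$ and $c_k'(v_{i_1},\dots,v_{i_k})(x)$, for $3\leq k\leq k_0$, define a proper map from $Z$ to an affine space. Hence every regular function on $Z$ is integral over the algebra they generate. If $l$ is so large that all $\dv u_a\geq-2lE$, this applies to the functions
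$$u_a(x)\,f(x')^l/f(x)^l.$$

Evaluate at $x=\psi P$, $x'=\psi Q$, and the function $f$ which balances $\Sigma$. The displayed function has the same valuation as $u_a(x)$. By Lemma \ref{lem:cube} for $D'$, together with \eqref{eq:lie}, each coefficient of $c'_k(x)$ has valuation at least $-k_0(\iota+\ord t)$. Now \eqref{eq:integral} gives the result. \qed

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Reduction to $\QQ$}\label{ss:weil}
Let $(A,D)$ be a pair of dimension $g$ and degree $d$ over a number field $K$ of degree $e$, with N\'eron model $\cN$ over $\cO_K$. The Weil restriction $\cN'$ of $\cN$ to $\ZZ$ is the N\'eron model of $A'=\operatorname{Res}_{K/\QQ}A$ \cite[7.6]{BLR}. Pull back $\oD$ by the canonical homomorphism $\cN'\otimes\cO_K\to\cN$, and take the norm down to $\cN'$. This gives an effective divisor $\mathcal D'$. Over $\overline\QQ$, its generic fiber $D'$ is the sum of the pullbacks of the conjugates of $D$. So $(A',D')$ is a pair of dimension $ge$ and degree $d^e$.

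On a geometric closed fiber, the canonical homomorphism is a map $\cN(\cO_K\otimes\overline{\mathbb F}_p)\to\cN(\overline{\mathbb F}_p)$. It is surjective by smoothness, and hence maps components onto components. Thus $\mathcal D'$ has no vertical component, and is the closure of $D'$. Since norms commute with base change, the denominator of $P\in A(K)=A'(\QQ)$ for $(A',D')$ is the norm of its denominator for $(A,D)$.

By Lemma \ref{lem:balanced}(1), \emph{a finite set of points with the same $\fd_S$ is therefore balanced, for $(A',D')$, at every rational prime not lying below $S$.}

\subsection{Reduction to maximal variation}

\begin{lemma}\label{lem:descent}
Let $(A\to T,D)$ be a family of pairs over a geometrically integral $\QQ$-variety. After shrinking $T$, there are data $(X\to B,E)$ and $G$ as in \ref{ss:setting}, a $G$-torsor $T'\to T$, a dominant equivariant morphism $T'\to B$, and an equivariant isomorphism
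$$(A,D)\times_TT'\simeq(X,E)\times_BT'.$$
\end{lemma}

{\bf Proof.} Shrinking $T$ and embedding by $|3D|$, we map $T$ to a Hilbert scheme of flags $D\subset A\subset\PP^r$. Two geometric fibers are isomorphic exactly when their Hilbert points lie in one orbit of $PGL_{r+1}$. By Rosenlicht's theorem \cite{R}, the closure of the image of $PGL_{r+1}\times T$ has a dense invariant open subset with a geometric quotient $M$. After shrinking $T$, we get a dominant morphism $T\to M$ whose geometric fibers are the isomorphism classes.

Let $k=\QQ(T)\supset\QQ(M)$. Choose a point of the generic fiber of $T\to M$ over the algebraic closure of $\QQ(M)$ in $\overline k$, and let $(X_0,E_0)$ be the corresponding pair. It has finitely many conjugates over $\QQ(M)$, with finitely many isomorphisms among them. Choose a finite Galois extension $k_0/\QQ(M)$ over which the point and all these isomorphisms are defined. Then choose a finite Galois extension $k'/k$, containing $k_0$, over which there is an isomorphism $\psi:(A,D)_{k'}\to(X_0,E_0)_{k'}$.

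Through $\psi$, the group $\Gal(k'/k)$ acts semilinearly on $(X_0,E_0)_{k'}$. Each element acts by an isomorphism between conjugate pairs, and this is defined over $k_0$. So the action comes from one on the $k_0$-pair $(X_0,E_0)$. An element of its kernel fixes $k_0$ and $\psi$. Replacing $k'$ by the fixed field of the kernel, we may assume that $G=\Gal(k'/k)$ acts faithfully on $X_0$.

Now spread out, with $\QQ(B)=k_0$ and $\QQ(T')=k'$. We can take $B$ quasi-finite over $M$, which gives maximal variation. Each $W_n$ is dominated by $A^n_T$, and so is geometrically integral. \qed

\subsection{Correlation}
Let $(A,D)$ be a pair over $\QQ$. Call a set $\Sigma\subset(A\smallsetminus D)(\QQ)$ \emph{homogeneous} if, at each prime of good reduction of $A$, either all its points are integral or none is. This notion is needed only for Section \ref{sec:S}.

\begin{proposition}\label{prop:correlation}
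Let $(A\to T,D)$ be as in Lemma \ref{lem:descent}. Consider a collection of finite sets $\Sigma\subset(A_t\smallsetminus D_t)(\QQ)$, with varying $t\in T(\QQ)$. Suppose that either
\begin{enumerate}
\item the Lang--Vojta conjecture holds, and every $\Sigma$ is balanced at all primes outside one finite set $S_0$; or
\item Campana's conjecture holds, and every $\Sigma$ is homogeneous.
\end{enumerate}
Then for large $n$ the union of the sets $\Sigma^n$ is not dense in $A^n_T$.
\end{proposition}

{\bf Proof.} Lemma \ref{lem:descent} gives a dominant rational map $A^n_T\dashrightarrow W_n$. It is defined on the open set of tuples whose lifts to $A^n_{T'}$ map into $U^n_B$. Let $(P_1,\dots,P_n)\in\Sigma^n$ lie in this open set. We check that its image satisfies the condition of Proposition \ref{prop:nondense} at all primes outside a finite set independent of the tuple.

After inverting finitely many primes, including those dividing $\#G$, the data $B,X,E,U$ have models $\mathcal B,\mathcal X,\mathcal E,\mathcal U$ with the following properties:
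\begin{itemize}
\item $\mathcal X\to\mathcal B$ is an abelian scheme, and $\mathcal E$ is flat over $\mathcal B$;
\item $u$ is regular on $\mathcal X\smallsetminus\mathcal E$, which contains $\mathcal U$;
\item $\mathcal U\to\mathcal U/G$ is a $G$-torsor, and $w$ generates the coordinate ring of the affine scheme $\mathcal U/G$.
\end{itemize}

Let $p$ be a remaining prime. Choose $t'\in T'(\overline\QQ_p)$ over $t$. The field $L=K_p(t')$ is tame over $K_p$. We obtain a point $b\in B(L)$, an isomorphism $\psi:(A_t,D_t)_L\to(X_b,E_b)$, and points $x_j=\psi P_j\in U(L)$. A Galois automorphism moves $t'$ and $x_j$ by the same element of $G$. Since $G$ acts freely on $U$, we have $L=K_p(x_j)$ \emph{for each} $j$. As $R$ is strictly henselian, it follows that
\begin{equation}\label{eq:unram}
\beta_j=0\quad\Longrightarrow\quad x_j\in\mathcal U(R)\ \text{ and }\ L=K_p.
\end{equation}

In case (1), since $\beta_j$ is an integer, \eqref{eq:unram} shows that $\iota\leq\beta_j$. Proposition \ref{prop:estimate} then gives $\alpha_i\leq C(\alpha_j+\iota)\leq2C\beta_j$, as required.

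In case (2), suppose $\beta_j=0$ for some $j$. By \eqref{eq:unram}, $b\in\mathcal B(R)$. So $A_t$ has good reduction at $p$, its N\'eron model over $R$ is $\mathcal X_b$, and the closure of $D_t$ is $\mathcal E_b$. Moreover $P_j$ is integral. By homogeneity all the $P_i$ are integral, so all $\alpha_i$ vanish. \qed

\subsection{Passing to the limit}\label{ss:limit}
We carry out the usual noetherian induction by means of an ultrapower. Fix a nonprincipal ultrafilter on $\mathbb N$. Limits, and the phrase ``almost all $\nu$'', refer to it. Let $\Omega$ be the corresponding ultrapower of $\QQ$. An $\Omega$-point of a $\QQ$-scheme of finite type is a sequence of rational points, up to agreement for almost all $\nu$.

By embedding with $|3D|$ and using a Hilbert scheme, we realize all pairs over $\QQ$ of given dimension and degree as fibers, at rational points, of one family of finite type. A sequence $(A_\nu,D_\nu)$ of them thus defines a pair $(A,D)$ over $\Omega$. Finite sets $\Sigma_\nu\subset(A_\nu\smallsetminus D_\nu)(\QQ)$ define a subset $\Sigma\subset(A\smallsetminus D)(\Omega)$. Sets of this form are called \emph{internal}. The set $\Sigma$ is infinite if $\#\Sigma_\nu\to\infty$.

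A closed subvariety $Y\subset A$ spreads out to a flat family $\mathcal Y\to T$, where $T$ is the spectrum of a finitely generated $\QQ$-subalgebra of $\Omega$. The tautological $\Omega$-point of $T$ is a sequence $t_\nu\in T(\QQ)$. We obtain subschemes $Y_\nu=\mathcal Y_{t_\nu}\subset A_\nu$, and $\Sigma\cap Y$ is the internal set defined by the $\Sigma_\nu\cap Y_\nu$.

\begin{lemma}\label{lem:limit}
Assume the Lang--Vojta conjecture. Let $Y\subset A$ be an integral closed subvariety of positive dimension in which $\Sigma\cap Y$ is dense.
\begin{enumerate}
\item $Y$ is a translate of an abelian subvariety. In particular, $(Y_\nu,D_\nu|_{Y_\nu})$ is a pair for almost all $\nu$, with any rational point as origin.
\item For these pairs, the sets $\Sigma_\nu\cap Y_\nu$ cannot almost all be balanced outside one finite set of primes.
\item Under Campana's conjecture, they cannot almost all be homogeneous.
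\end{enumerate}
\end{lemma}

{\bf Proof.} Having dense $\Omega$-points, $Y$ is geometrically integral, and $(\Sigma\cap Y)^n$ is dense in $Y^n$. A closed subset of $\mathcal Y^n_T$ which contains $(\Sigma_\nu\cap Y_\nu)^n$ for almost all $\nu$ contains $(\Sigma\cap Y)^n$. It therefore contains the generic fiber, and is all of $\mathcal Y^n_T$. So for every $n$, and every set of indices in the ultrafilter,
\begin{equation}\label{eq:dense}
\textstyle\bigcup_\nu(\Sigma_\nu\cap Y_\nu)^n\ \text{ is dense in }\ \mathcal Y^n_T.
\end{equation}
In particular $T$ is geometrically integral. All this remains true when the ring of $T$ is enlarged.

Suppose $Y$ is not a translate of an abelian subvariety. By Ueno's theorem \cite[Theorem 10.9]{U}, its quotient by the identity component of its stabilizer is of general type and has positive dimension. After enlarging the ring of $T$, the family $\mathcal Y$ thus rationally dominates a smooth projective family of such varieties over $T$. By the Fibered Power Theorem \cite[Theorem 0.1]{A2}, a high fibered power of the latter dominates a variety of general type of positive dimension. Lang's conjecture, over a number field of definition, now contradicts \eqref{eq:dense}. This proves (1).

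Enlarging the ring again, we may assume that $\mathcal Y\to T$, with the restriction of $D$, is a family of pairs. Then (2) and (3) follow from \eqref{eq:dense} and Proposition \ref{prop:correlation}. \qed

\subsection{End of the proof}
Suppose part (1) of the Main Theorem fails. By \ref{ss:weil}, there are pairs $(A_\nu,D_\nu)$ over $\QQ$ of one dimension and degree, and sets $\Sigma_\nu$ balanced outside $S_0$, with $\#\Sigma_\nu\to\infty$. The internal set $\Sigma$ is infinite, so its Zariski closure has a component $Y$ of positive dimension. By Lemma \ref{lem:limit}(1), $Y$ is a translate of an abelian subvariety. By Lemma \ref{lem:balanced}(3), the sets $\Sigma_\nu\cap Y_\nu$ are balanced outside $S_0$. This contradicts Lemma \ref{lem:limit}(2).

For part (2), let $M$ be the number of points whose denominator divides $\fa$. Consider the pair $(A^n,D_n)$, where $D_n$ is the sum of the pullbacks of $D$. It has degree $d^n$, and the denominator of $(P_1,\dots,P_n)$ is $\prod\fd_S(P_i)$. Part (1) gives
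$$M^n\leq N(ng,d^n,e,S_0)\,\tau(\fa^n).$$
The convex function $k\mapsto(k+1)^{\log_2(n+1)}-nk-1$ vanishes at $0$ and $1$, so it is nonnegative for $k\geq1$. Hence $\tau(\fa^n)\leq\tau(\fa)^{\log_2(n+1)}$. It remains to choose $n$ with $\log_2(n+1)\leq\epsilon n$. \qed

\medskip
{\bf Proof of Corollary \ref{cor:W}.} Take $D=(0)$. At $\mathfrak p\notin S$, the equation is related to a minimal one by $x=u^2x'+r$, with $u,r$ integral and $\ord_{\mathfrak p}u=\ord_{\mathfrak p}\mathfrak u$ \cite[VII.1.3]{Si1}. The exponent of $\mathfrak p$ in $\fd_S(P)$ is $\max(0,-\frac12\ord_{\mathfrak p}x'(P))$. So the denominator of an integral solution divides $\mathfrak u$. \qed

\section{Varying the set of primes}\label{sec:S}

\subsection{Proof of Theorem \ref{th:S}}
Suppose the theorem fails for some $\epsilon$. By \ref{ss:weil}, there are pairs $(A_\nu,D_\nu)$ over $\QQ$ of one dimension and degree, sets $S_\nu$ of $s_\nu$ primes, and sets $\Sigma_\nu$ balanced outside $S_\nu$, such that $\#\Sigma_\nu\geq\nu\exp(\epsilon s_\nu)$. We use the notation of \ref{ss:limit}.

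Call an internal set, defined by finite sets $\Xi_\nu$, \emph{large} if $\#\Xi_\nu\exp(-\delta s_\nu)\to\infty$ for some $\delta>0$. This notion is modeled on coarse dimension, as used in \cite{BB}. Large sets are infinite, and $\Sigma$ is large. If a finite union of internal sets is large, then one of them is. If a large set is projected to a factor of a product, then either the image or one of the fibers is large.

Given a large set $\Xi$, choose an integral subvariety $Y$ of least dimension such that $\Xi\cap Y$ is large. Then $\dim Y>0$, and \emph{every large subset of $\Xi\cap Y$ is dense in $Y$}. By Lemma \ref{lem:limit}(1), $Y$ is a translate of an abelian subvariety.

Apply this first to $\Sigma$. By Lemma \ref{lem:balanced}(3) we may replace $A$ by $Y$, and so assume that every large subset of $\Sigma$ is dense in $A$. Fix $\delta$ witnessing that $\Sigma$ is large, and fix $n$ with $n\delta>\log(n+1)$.

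Sort the elements of $\Sigma_\nu^n$ by recording, for each $p\in S_\nu$, how many coordinates fail to be integral at $p$. There are at most $(n+1)^{s_\nu}$ classes, so the biggest classes define a large set $\Xi\subset\Sigma^n$. Apply the construction above to $\Xi$, inside the pair $(A^n,D_n)$. We obtain a translate $Z\subset A^n$ of a nonzero abelian subvariety, in which every large subset of $\Xi\cap Z$ is dense.

Each projection $p_i:Z\to A$ is surjective or constant. Indeed, if $p_i(\Xi\cap Z)$ is large, it is dense in $A$. Otherwise some fiber of $p_i$ on $\Xi\cap Z$ is large, hence dense in $Z$. Let $I$ be the nonempty set of indices for which $p_i$ is surjective. The constant coordinates lie outside $D$, so $D_n|_Z=\sum_{i\in I}p_i^*D$. The same statements hold for almost all $Z_\nu$.

We claim that $\Xi_\nu\cap Z_\nu$ is then homogeneous for the pair on $Z_\nu$. Let $p$ be a prime of good reduction of $Z_\nu$. Its quotient $A_\nu$ has good reduction too. The $p_i$ with $i\in I$ extend to surjective morphisms of abelian schemes, so the divisors $p_i^*\oD_\nu$ have no vertical component. Thus a point of $Z_\nu$ is integral at $p$ exactly when its coordinates indexed by $I$ are.

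It suffices now to see that the number of non-integral coordinates indexed by $I$ is constant on $\Xi_\nu\cap Z_\nu$. For $p\in S_\nu$, the total number is constant by the choice of $\Xi$, and the coordinates outside $I$ do not vary. For $p\notin S_\nu$, it follows from Lemma \ref{lem:balanced}(2). This proves the claim, which contradicts Lemma \ref{lem:limit}(3). \qed

\subsection{What remains open}
Both theorems are conditional, and their constants are ineffective. We have not been able to derive Theorem \ref{th:S} from the Lang--Vojta conjecture alone. That conjecture does give the same conclusion for poles of bounded order. By part (2) of the Main Theorem with $S_0=\emptyset$, at most $N_\epsilon\,(k+1)^{\epsilon\#S}$ points have denominator dividing $\prod_{\mathfrak p\in S}\mathfrak p^k$.

The case it leaves open is that of points whose pole orders at a varying prime have unbounded ratios. Such tuples need not be integral on any one of the blow-ups used in Proposition \ref{prop:nondense}(1). We also do not know whether the true growth in $\#S$ is polynomial.

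\end{document}
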